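\documentclass[11pt]{amsart}
\usepackage[a4paper, margin=1.4in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\setlist[enumerate,1]{label={\upshape(\arabic*)}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{ACtheorem}[lemma]{*Theorem}
\newtheorem{ACproposition}[lemma]{*Proposition}
\newtheorem{ACcorollary}[lemma]{*Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{ACexample}[lemma]{*Example}

\renewcommand{\O}{\mathsf O}
\renewcommand{\P}{\mathcal P}
\newcommand{\F}{\mathscr F}
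\newcommand{\RO}{\mathsf{RO}}
\newcommand{\Up}{\mathsf{Up}}
\newcommand{\FA}{\mathsf{FA}}
\newcommand{\cov}{\operatorname{cov}(\mathcal M)}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\down}{\mathord{\downarrow}}
\renewcommand{\diamond}{\lozenge}
\newcommand{\D}{{1/2}}

\title{When local compactness does and does not imply spatiality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bezhanishvili, Melzer, Raviprakash, and Suarez showed that a locally compact sober MT-algebra (McKinsey--Tarski algebra) need not be spatial. We show that this failure is as extensive as it can be: every sober MT-algebra can be made compact and locally compact, while remaining sober, by adding only atoms. We determine exactly which atomless parts and which frames of opens occur in the nonspatial examples. We then show that spatiality is restored by a countable weakening of the $T_\D$-separation, but not by its $\aleph_1$-analogue. Finally, we prove that N\"obeling's Spatiality Theorems, the spatiality of locally compact $T_\D$-algebras, and the existence of maximal ideals in nontrivial compact spatial frames are each equivalent to the axiom of choice, which answers questions of the above authors.
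\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A recurring theme of pointfree topology is that compactness produces points. For frames, the two classical instances are the spatiality of compact subfit frames, due to Isbell \cite{Isb72}, and that of locally compact frames, which underlies the duality of Hofmann and Lawson \cite{HL78}. The same theme is present in the older approach of McKinsey and Tarski \cite{MT44} and N\"obeling \cite{Noe54}, where a space is replaced by a boolean algebra with an interior operator. The complete algebras of this kind are the MT-algebras of \cite{BR23}. They are spatial precisely when they are atomic, and N\"obeling proved that the compact $T_1$ ones are spatial.

Bezhanishvili, Melzer, Raviprakash, and Suarez \cite{BMRS25} discovered that local compactness of MT-algebras is more delicate. It implies spatiality in the presence of the $T_\D$-separation \cite[Thm.~4.14]{BMRS25}, but not in the presence of sobriety. Indeed, if $X$ is a nonempty locally compact Hausdorff space without isolated points, then $\Omega(X)$ is the frame of opens of a nonspatial locally compact sober MT-algebra \cite[Ex.~5.12]{BMRS25}. Their construction goes through Raney extensions, whose connection to MT-algebras was developed further in \cite{BRSW25}. More recently, Melzer, Rathilal, and Raviprakash \cite{MRR26} showed that every noncompact MT-algebra has a one-point compactification, while a nonspatial one has no $T_1$-compactification.

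Our first aim is to measure how nonspatial a locally compact sober MT-algebra can be. The answer is that local compactness imposes no restriction at all. We prove that every sober MT-algebra is the relativization of a compact, locally compact, sober MT-algebra to a dense saturated element whose complement is a join of atoms (Theorem~\ref{thm:main}). Thus, locally compact sober MT-algebras have the same atomless parts as arbitrary sober ones, and we describe these intrinsically (Theorem~\ref{thm:parts}). Every complete atomless boolean algebra is among them. The theorem is sharp in that local compactness cannot be strengthened to stable local compactness (Proposition~\ref{prop:stable}). We also find all frames over which the failure occurs: they are the topologies of the locally compact sober spaces that are not weakly scattered (Corollary~\ref{cor:frames}).

Our second aim is to locate the place between $T_\D$ and $T_0$ where spatiality is lost. Both axioms are stated in terms of meets of a closed element with open elements, the former allowing one open element and the latter arbitrarily many. Allowing $\kappa$ of them gives what we call $\kappa$-separation. We prove that locally compact sober $\aleph_0$-separated MT-algebras are spatial (Theorem~\ref{thm:countable}), and that this becomes false if $\aleph_0$ is replaced by $\aleph_1$ or if sobriety is dropped. For each $\kappa$, we characterize the boolean algebras that are atomless parts of $\kappa$-separated examples (Theorem~\ref{thm:FA}). As a consequence, Martin's axiom is equivalent to a spatiality theorem.

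Lastly, we settle the role of the axiom of choice (AC). By \cite[Thm.~4.16]{BMRS25}, AC is equivalent to the existence of closed atoms in nontrivial compact $T_\D$-algebras. It was asked in \cite[Rem.~4.17]{BMRS25} whether N\"obeling's Spatiality Theorems or the spatiality of locally compact $T_\D$-algebras are equivalent to AC, and whether AC follows from the existence of maximal ideals in compact spatial frames. A single example answers these questions affirmatively: if AC fails, then there is a nontrivial compact, locally compact $T_1$-algebra that has a spatial frame of opens and no atoms (Theorem~\ref{thm:AC}). We also compute the exact strength of the two spatiality theorems that assume sobriety (Theorem~\ref{thm:PITDC}).

\section{Preliminaries}

We work in ZF and, following \cite{BMRS25}, mark with an asterisk the results proved using AC. Uses of the Prime Ideal Theorem (PIT) and of dependent choice (DC) are stated explicitly. The letter $\kappa$ always denotes an infinite well-ordered cardinal. For frames we refer to \cite{PP12}.

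An \emph{MT-algebra} is a complete boolean algebra $M$ with an interior operator $\square$. Giving $\square$ amounts to giving the subframe $\O(M)$ of its fixpoints, the \emph{open} elements. Their complements are \emph{closed}, their meets are \emph{saturated}, and $\diamond=\neg\square\neg$. We say that $a$ \emph{meets} $b$ if $a\wedge b\ne0$. For a space $X$, the powerset $\P(X)$ is an MT-algebra with frame of opens $\Omega(X)$. The algebras isomorphic to these are called \emph{spatial}, and are exactly the atomic ones \cite[Thm.~3.22]{BR23}. We write $\RO(X)$ for the complete boolean algebra of regular open subsets of $X$.

\begin{definition}[see \cite{BMRS25}]
Let $M$ be an MT-algebra.
\begin{enumerate}
\item A \emph{$T_0$-element} is the meet of a closed and a saturated element, a \emph{$T_\D$-element} is the meet of a closed and an open element, and a \emph{$T_1$-element} is a closed element. If the $T_i$-elements are join-dense, then $M$ is a \emph{$T_i$-algebra}.
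\item $M$ is \emph{sober} if it is a $T_0$-algebra and each join-irreducible member of the lattice of closed elements is $\diamond x$ for an atom $x$.
\item An element is \emph{compact} if each of its covers by open elements has a finite subcover, and $M$ is \emph{compact} if $1$ is.
\item $M$ is \emph{locally compact} if $u=\bigvee\{\square k\mid k\le u,\ k\text{ compact}\}$ for each open $u$, and \emph{N-locally compact} if this holds for $u=1$.
\end{enumerate}
\end{definition}

Each atom $x$ gives a completely prime filter $F_x=\{u\in\O(M)\mid x\le u\}$, and a $T_0$-algebra is sober iff all completely prime filters of $\O(M)$ have this form \cite[Lem.~5.16]{BR23}. Each frame $L$ is isomorphic to the frame of opens of a $T_\D$-algebra $\F L$, its \emph{Funayama envelope}, which is the MacNeille completion of the boolean envelope of $L$ \cite[Thm.~6.5]{BR23}. Neither fact requires choice. We use PIT only through the following known result.

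\begin{theorem}[see {\cite[p.~265]{Ern18}}]\label{thm:Scott}
Assume \textup{PIT}. Every Scott open filter of a frame is an intersection of completely prime filters.
\end{theorem}

The next definition interpolates between $T_\D$ and $T_0$.

\begin{definition}
A \emph{$\kappa$-element} of an MT-algebra $M$ is an element $c\wedge\bigwedge_{\alpha<\kappa}u_\alpha$ with $c$ closed and each $u_\alpha$ open. We call $M$ \emph{$\kappa$-separated} if its $\kappa$-elements are join-dense.
\end{definition}

For instance, all $T_\D$-algebras are $\aleph_0$-separated, and so is $\P(X)$ for each first countable $T_0$-space $X$.

The \emph{relativization} of $M$ to $a\in M$ is the MT-algebra $M_a=\down a$ whose open elements are the $a\wedge u$ with $u\in\O(M)$. The \emph{atomless part} of $M$ is its relativization to the complement of the join of all atoms. It is trivial iff $M$ is spatial.

\begin{lemma}\label{lem:local}
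Relativizations of $T_0$-algebras are $T_0$-algebras. Conversely, if the top of $M$ is a join of $T_0$-elements $a$ such that $M_a$ is a $T_0$-algebra, then $M$ is a $T_0$-algebra. The same holds for $\kappa$-elements and $\kappa$-separated algebras.
\end{lemma}

\begin{proof}
Each open element $w$ of $M_a$ equals $a\wedge\square(\neg a\vee w)$. Therefore, the $T_0$-elements of $M_a$ are exactly the elements $a\wedge b$ with $b$ a $T_0$-element of $M$. This gives the first claim. The second follows since $T_0$-elements are closed under binary meets. The argument for $\kappa$-elements is identical.
\end{proof}

Most of our examples are obtained by attaching an MT-algebra to a space. Let $X$ be a space, $N$ an MT-algebra, and $h\colon\Omega(X)\to\O(N)$ an onto frame homomorphism. The map
\[
e\colon\Omega(X)\to\P(X)\times N,\qquad e(U)=(U,h(U)),
\]
is one-to-one and preserves finite meets and all joins. We let $M(h)$ be the boolean algebra $\P(X)\times N$ with the image of $e$ as its frame of opens.

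\begin{lemma}\label{lem:glue}
Let $M=M(h)$ and $s=(\varnothing,1)$.
\begin{enumerate}
\item $\O(M)\cong\Omega(X)$, $M_s\cong N$, and $M_{\neg s}\cong\P(X)$.
\item If $X$ is compact or locally compact, then so is $M$.
\item Suppose $C\subseteq X$ is closed and $(U_i)_{i\in J}$ is a family of open sets such that
\[
h(X\setminus C)=0,\qquad h(U_i)=1\text{ for all }i,\qquad C\cap\bigcap_i U_i=\varnothing.
\]
Then $s=\neg e(X\setminus C)\wedge\bigwedge_i e(U_i)$. If $\P(X)$ and $N$ are $T_0$-algebras, then so is $M$. If they are $\kappa$-separated and $J=\kappa$, then $M$ is $\kappa$-separated.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) This is immediate since $h$ is onto.

(2) Compactness follows from (1). Suppose $V\subseteq K\subseteq U$ with $V,U$ open and $K$ compact. Then $k=(K,h(V))$ satisfies $e(V)\le k\le e(U)$. For open $W$ we have $k\le e(W)$ iff $K\subseteq W$, so $k$ is compact. Thus, local compactness passes from $X$ to $M$.

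(3) The formula for $s$ holds because $\neg e(X\setminus C)=(C,1)$ and $e(U_i)=(U_i,1)$. It shows that $s$ is a $T_0$-element, and a $\kappa$-element if $J=\kappa$. It also shows that $\neg s$ is a join of elements each of which is open or closed. Now apply (1) and Lemma~\ref{lem:local}.
\end{proof}

\section{Atomless parts of locally compact sober MT-algebras}

In this section, we make an arbitrary MT-algebra $N$ locally compact by adding atoms. The difficulty lies in retaining sobriety. Every completely prime filter of the new frame of opens must be represented by an atom, and yet the $T_0$-separation requires these atoms to be kept apart from $N$. We achieve this by labeling each open element with finitely many covers that it respects. This device is modeled on de Brecht's representation of quasi-Polish spaces inside $\omega$-algebraic domains \cite{dB13} (see also \cite{dBGJL19}), where there are countably many requirements to be met and points are available.

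Fix a nontrivial MT-algebra $N$ and let $L=\O(N)$. Put $R=\P(L)\times\omega$, and write $S_r=S$ for $r=(S,n)\in R$. The second coordinate only serves to make $R$ infinite.

\begin{definition}
An element $u\in L$ \emph{respects} $r\in R$ if $u\le\bigvee S_r$ implies that $u\le w$ for some $w\in S_r$. Let $P$ be the set of pairs $(u,G)$ such that $u\in L\setminus\{0\}$, $G\subseteq R$ is finite, and $u$ respects each member of $G$. We order $P$ by
\[
(u,G)\sqsubseteq(v,H)\iff v\le u\text{ and }G\subseteq H.
\]
\end{definition}

Note that $(u,\varnothing)\in P$ for each nonzero $u\in L$, and that $(1,\varnothing)$ is the least element of $P$.

\begin{lemma}\label{lem:refine}
If $u\in L$ and $G\subseteq R$ is finite, then $u=\bigvee\{v\le u\mid(v,G)\in P\}$.
\end{lemma}

\begin{proof}
Fix $G$. We use induction on the number $n(u)$ of those $r\in G$ for which $u$ is underneath no member of $S_r$. If $u=0$ or $(u,G)\in P$, there is nothing to prove. Otherwise, there is $r\in G$ such that $u\le\bigvee S_r$ but $u$ is underneath no member of $S_r$. Then $u=\bigvee\{u\wedge w\mid w\in S_r\}$ and $n(u\wedge w)<n(u)$ for each $w\in S_r$, so the inductive hypothesis applies to each $u\wedge w$.
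\end{proof}

Let $\Up(P)$ be the frame of upsets of $P$. For $U\in\Up(P)$ and $r\in R$, set
\[
h(U)=\bigvee\{u\mid(u,G)\in U\text{ for some }G\},\qquad W_r=\{(u,G)\in P\mid r\in G\}.
\]

\begin{lemma}\label{lem:hom}
The map $h\colon\Up(P)\to L$ is an onto frame homomorphism, $h(U)=0$ only if $U=\varnothing$, and $h(W_r)=1$ for each $r\in R$.
\end{lemma}

\begin{proof}
Clearly $h$ preserves joins and sends nonempty upsets to nonzero elements. Since $h(\up(u,\varnothing))=u$ for $u\ne0$, it is onto and preserves the top. Let $(u,G)\in U$ and $(v,H)\in V$. Each $(w,G\cup H)\in P$ with $w\le u\wedge v$ belongs to $U\cap V$, so $u\wedge v\le h(U\cap V)$ by Lemma~\ref{lem:refine}. Therefore, $h(U)\wedge h(V)=h(U\cap V)$. Finally, $h(W_r)=1$ by Lemma~\ref{lem:refine} applied to $1$ and $\{r\}$.
\end{proof}

An \emph{ideal} of $P$ is a nonempty directed downset. The completely prime filters of $\Up(P)$ are exactly the sets
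\[
\Phi_I=\{U\in\Up(P)\mid U\cap I\ne\varnothing\}
\]
with $I$ an ideal, the ideal corresponding to a completely prime filter $\Phi$ being $\{p\mid\up p\in\Phi\}$. We call an ideal \emph{total} if it intersects every $W_r$.

\begin{lemma}\label{lem:total}
If $I$ is a total ideal, then $\Phi_I=h^{-1}(F)$ for a completely prime filter $F$ of $L$.
\end{lemma}

\begin{proof}
Let $F=\{u\mid(u,\varnothing)\in I\}$. Since $I$ is a downset, $F$ is an upset containing the first coordinate of each member of $I$. Since $I$ is nonempty and directed, $F$ is a filter. Moreover, directedness and totality give:
\begin{equation}\label{eq:total}
\text{for $u\in F$ and finite $G\subseteq R$, there is $(v,H)\in I$ with $v\le u$ and $G\subseteq H$.}
\end{equation}
Suppose $\bigvee S\in F$. Applying \eqref{eq:total} to $\bigvee S$ and $\{(S,0)\}$ yields $v\in F$ such that $v\le\bigvee S$ and $v$ respects $(S,0)$. Hence, some member of $S$ is above $v$, and so is in $F$. Thus, $F$ is completely prime.

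It also follows from \eqref{eq:total} that $I=\{(u,G)\in P\mid u\in F\}$. Consequently, $h(U)\in F$ iff $u\in F$ for some $(u,G)\in U$, which happens iff $U\cap I\ne\varnothing$.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{thm:main}
For every MT-algebra $N$, there are a compact and locally compact MT-algebra $M$ and a saturated element $s\in M$ with $\diamond s=1$ such that:
\begin{enumerate}
\item $M_s\cong N$;
\item $\neg s$ is a join of atoms, so $M$ and $N$ have isomorphic atomless parts;
\item if $N$ is a $T_0$-algebra, then so is $M$;
\item if $N$ is sober, then so is $M$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $N$ is trivial, take $M=N$. Otherwise, let $Y$ be the set of ideals of $P$ that are not total, topologized by the sets
\[
\widehat U=\{I\in Y\mid U\cap I\ne\varnothing\},\qquad U\in\Up(P).
\]
Since $I\in\widehat{\up p}$ iff $p\in I$, the space $Y$ is $T_0$. The principal ideal $\down(u,G)$ misses $W_r$ for each $r\notin G$, so it belongs to $Y$. As $\down p\in\widehat U$ iff $p\in U$, the map $U\mapsto\widehat U$ is an isomorphism, by which we identify $\Up(P)$ with $\Omega(Y)$. The upsets $\up p$ are compact, they form a basis, and $P$ is one of them. Thus, $Y$ is compact and locally compact.

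By Lemma~\ref{lem:hom}, we can form $M=M(h)$. Let $s=(\varnothing,1)$. By Lemma~\ref{lem:glue}(1,2), $M$ is compact and locally compact, and (1) and (2) hold. Each nonzero open element meets $s$ because $h(U)\neq0$ for $U\ne\varnothing$, so $\diamond s=1$. We have $h(W_r)=1$ for each $r$, and $\bigcap_r\widehat{W_r}=\varnothing$ by the definition of $Y$. Therefore, Lemma~\ref{lem:glue}(3) applies with $C=Y$, showing that $s$ is saturated and that (3) holds.

Suppose $N$ is sober, and consider a completely prime filter $\Phi_I$ of $\Up(P)\cong\O(M)$. If $I$ is not total, then $\Phi_I$ is represented by the atom $(\{I\},0)$. If $I$ is total, then $\Phi_I=h^{-1}(F_x)$ for an atom $x$ of $N$, by Lemma~\ref{lem:total} and the sobriety of $N$. In this case $\Phi_I$ is represented by the atom $(\varnothing,x)$. Together with (3), this proves (4).
\end{proof}

A complete boolean algebra becomes a sober MT-algebra if all its elements are declared open; we call it \emph{discrete}. Also, if a frame $L$ has no completely prime filters, then $\F L$ is sober and atomless. We thus obtain:

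\begin{corollary}
Every atomless sober MT-algebra is isomorphic to the atomless part of a compact, locally compact, sober MT-algebra. This applies to every discrete complete atomless boolean algebra, and to the Funayama envelope of every frame without points.
\end{corollary}

To describe all atomless parts, call an element $b$ of an MT-algebra $N$ \emph{free} if no completely prime filter $F$ of $\O(N)$ satisfies
\begin{equation}\label{eq:free}
\{u\in\O(N)\mid b\le u\}\subseteq F\subseteq\{u\in\O(N)\mid b\wedge u\ne0\}.
\end{equation}

\begin{theorem}\label{thm:parts}
For an atomless MT-algebra $N$, the following are equivalent.
\begin{enumerate}
\item $N$ is isomorphic to the atomless part of a locally compact sober MT-algebra.
\item $N$ is isomorphic to the atomless part of a sober MT-algebra.
\item $N$ is a $T_0$-algebra in which the free elements are join-dense.
\end{enumerate}
\end{theorem}

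\begin{proof}
The equivalence of (1) and (2) follows from Theorem~\ref{thm:main}.

(2)$\Rightarrow$(3) Let $N=M_a$ with $M$ sober. Then $N$ is a $T_0$-algebra, and it suffices to show that each $T_0$-element $b$ of $M$ underneath $a$ is free in $N$. Write $b=t\wedge c$ with $t$ saturated and $c$ closed in $M$, and suppose $F$ satisfies \eqref{eq:free}. The completely prime filter $\{u\in\O(M)\mid u\wedge a\in F\}$ is $F_x$ for an atom $x$. It contains all open elements above $t$ and omits $\neg c$. Hence, $x\le b$, although $N$ is atomless.

(3)$\Rightarrow$(2) Let $X$ be the set of completely prime filters of $\O(N)$. Let $M$ be $\P(X)\times N$ with open elements $\tilde u=(\{F\in X\mid u\in F\},u)$ for $u\in\O(N)$. Its atomless part is isomorphic to $N$, and every completely prime filter of $\O(M)\cong\O(N)$ is represented by an atom $(\{F\},0)$. It remains to check the $T_0$-separation. For free $b$ and for $F\in X$, consider the $T_0$-elements
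\[
t_b=\bigwedge_{b\le u}\tilde u\wedge\bigwedge_{b\wedge u=0}\neg\tilde u,\qquad t_F=\bigwedge_{u\in F}\tilde u\wedge\bigwedge_{u\notin F}\neg\tilde u.
\]
Since $b$ is free, $(\varnothing,b)\le t_b\le(\varnothing,1)$. Also, $t_F=(\{F\},n)$, where each open element of $N$ is either above $n$ or disjoint from it. The same is then true of each $T_0$-element of $N$. As these are join-dense, $n$ is zero or an atom, and so $n=0$. Thus, the elements $t_b$ and $t_F$ join to $1$, and the relativizations to them are $T_0$-algebras. By Lemma~\ref{lem:local}, $M$ is a $T_0$-algebra.
\end{proof}

\begin{example}
The condition on free elements is not automatic. Equip $\RO(\mathbb R)$ with the open elements $\varnothing$, $\mathbb R$, and $(r,\infty)$ for $r\in\mathbb R$. This is an atomless $T_\D$-algebra. Since its open elements form a chain, those meeting a given nonzero $b$ form a completely prime filter. Hence, no nonzero element is free.
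\end{example}

A continuous frame is \emph{stably locally compact} if $u\ll v$ and $u\ll w$ imply $u\ll v\wedge w$. Every $T_0$-space embeds in a power of the Sierpi\'nski space, which is sober and has such a frame of opens. One might therefore expect Theorem~\ref{thm:main} to hold with $\O(M)$ stably locally compact. It does not, even if nothing is required of $s$ or $\neg s$.

\begin{ACproposition}\label{prop:stable}
There is an atomless sober $T_1$-algebra $N$ that is not isomorphic to a relativization of any sober MT-algebra whose frame of opens is stably locally compact.
\end{ACproposition}

\begin{proof}
For a finite sequence $\sigma$ of natural numbers, let $[\sigma]$ be the set of its extensions in the Baire space $Z=\omega^\omega$. Let $\mathcal T$ consist of the open sets $U\subseteq Z$ such that, for each finite sequence $\rho$,
\[
U\cap[\rho0]\ne\varnothing\implies[\rho m]\subseteq U\text{ for all but finitely many }m.
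\]
This is a topology. If $\rho$ does not extend $\sigma$, then at most one $[\rho m]$ intersects $[\sigma]$. Hence, $Z\setminus[\sigma]\in\mathcal T$. Moreover, $(Z\setminus[\sigma])\cup[\sigma n]\in\mathcal T$ for $n\ge1$, because if $\rho$ extends $\sigma$ and $[\rho0]$ intersects $[\sigma n]$, then $\rho$ extends $\sigma n$.

Let $N$ be the atomless algebra $\RO(Z)$, formed in the usual topology, with the regularizations of the members of $\mathcal T$ as open elements. The elements $[\sigma]$ are closed and join-dense, so $N$ is a $T_1$-algebra. Suppose $c\le[\sigma]$ is a join-irreducible closed element. For $n\ge1$, both $[\sigma n]$ and $[\sigma]\wedge\neg[\sigma n]$ are closed, so $c$ is underneath $[\sigma n]$ or disjoint from it. Since $[\sigma]=\bigvee_n[\sigma n]$, it follows that $c\le[\sigma n]$ for some $n\ge0$. Iterating from the empty sequence gives $z\in Z$ with $c\le\bigwedge_k[z{\restriction}k]=0$, which is impossible. Thus, there are no join-irreducible closed elements, and $N$ is sober.

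Suppose $N=M_a$, where $M$ is sober and $\O(M)$ is stably locally compact. Take $t$ saturated and $c$ closed in $M$ with $0\ne t\wedge c\le a$, and then $\sigma$ with $[\sigma]\le t\wedge c$. Let $F$ be the filter of those $u\in\O(M)$ that are above all but finitely many $[\sigma m]$, and let
\[
G=\{v\in\O(M)\mid u\ll v\text{ for some }u\in F\}.
\]
By the definition of $\mathcal T$, each open element meeting $[\sigma0]$ is in $F$. If $v\ge t$ is open, then some $u\ll v$ meets $[\sigma0]$, so $v\in G$. By stability $G$ is a filter, and by the interpolation property of $\ll$ it is Scott open. Also, $\neg c\notin G$ since $G\subseteq F$. Theorem~\ref{thm:Scott} and sobriety yield an atom $x$ with $G\subseteq F_x$ and $\neg c\notin F_x$. Then $x\le t\wedge c\le a$, a contradiction.
\end{proof}

\section{Separation, Baire category, and spatiality}

We now determine how much separation is needed for a locally compact sober MT-algebra to be spatial. The positive result is a Baire category argument. It is an MT-version of the argument showing that $G_\delta$-subspaces of locally compact sober spaces are completely Baire \cite{dBGJL19}. For frames, Heckmann \cite{Hec15} used Baire category to prove that countable presentability implies spatiality.

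\begin{lemma}\label{lem:atom}
Assume \textup{PIT}. Let $M$ be sober, let $c\in M$ be closed, and let $\mathcal K$ be a nonempty down-directed family of compact elements, each meeting $c$. Then there is an atom $x\le c$ that is underneath every open element lying above a member of $\mathcal K$.
\end{lemma}

\begin{proof}
The open elements lying above a member of $\mathcal K$ form a Scott open filter that omits $\neg c$. By Theorem~\ref{thm:Scott}, it extends to a completely prime filter omitting $\neg c$. By sobriety, the latter is $F_x$ for an atom $x$, which is as required.
\end{proof}

\begin{theorem}\label{thm:countable}
Assume \textup{PIT} and \textup{DC}. In a locally compact sober MT-algebra, there is an atom underneath each nonzero $\aleph_0$-element. Consequently, locally compact sober $\aleph_0$-separated MT-algebras are spatial.
\end{theorem}

\begin{proof}
Let $a=c\wedge\bigwedge_nu_n\ne0$ with $c$ closed and each $u_n$ open. By local compactness, each open element meeting $a$ is above a compact element whose interior meets $a$. Take a compact $k_0\le u_0$ such that $\square k_0$ meets $a$. If $\square k_n$ meets $a$, then so does $\square k_n\wedge u_{n+1}$. Therefore, DC gives a sequence of compact elements with $k_{n+1}\le\square k_n\wedge u_{n+1}$ and each $\square k_n$ meeting $a$. Applying Lemma~\ref{lem:atom} to this sequence yields an atom underneath $a$.
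\end{proof}

To see that this is optimal, call a space \emph{$\kappa$-meager} if it is the union of a family $(Z_\alpha)_{\alpha<\kappa}$ of its closed nowhere dense subsets. For a subspace, this refers to the subspace topology.

\begin{lemma}\label{lem:RO}
Let $X$ be a locally compact $T_0$-space and $C$ a nonempty closed $\kappa$-meager subspace. There is a locally compact $T_0$-algebra $M$ with $\O(M)\cong\Omega(X)$ and a nonzero $\kappa$-element $s\in M$ such that $M_s\cong\RO(C)$ and $\neg s$ is a join of atoms. Moreover:
\begin{enumerate}
\item if $X$ is a $T_\D$-space, then $M$ is $\kappa$-separated;
\item if $X$ is sober, then $M$ is sober and $\RO(C)$ is atomless.
\end{enumerate}
\end{lemma}

\begin{proof}
View $\RO(C)$ as a discrete MT-algebra. The map $h(U)=\operatorname{int}_C\operatorname{cl}_C(U\cap C)$ is an onto frame homomorphism $\Omega(X)\to\RO(C)$. If $(Z_\alpha)_{\alpha<\kappa}$ witnesses that $C$ is $\kappa$-meager, then $C$ and the sets $U_\alpha=X\setminus Z_\alpha$ satisfy the assumptions of Lemma~\ref{lem:glue}(3). Thus, all claims except (2) hold for $M=M(h)$ by Lemma~\ref{lem:glue}.

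Suppose $X$ is sober. Then each completely prime filter of $\O(M)$ is represented by an atom $(\{x\},0)$, so $M$ is sober. If $V$ were an atom of $\RO(C)$, then any two nonempty open subsets of $V$ would intersect, so the closure of $V$ would be that of a point $x\in C$. But $x$ belongs to some $Z_\alpha$, giving $V\subseteq Z_\alpha$, a contradiction.
\end{proof}

\begin{ACexample}
In Theorem~\ref{thm:countable}, $\aleph_0$ cannot be replaced by $\aleph_1$. Let $K$ be the one-point compactification of the set $\omega_1$ with the discrete topology, and let $X=K^\omega$. For $\alpha<\omega_1$, the sequences omitting the value $\alpha$ form a closed nowhere dense set, and these sets cover the compact Hausdorff space $X$. Lemma~\ref{lem:RO} with $C=X$ gives a nonspatial locally compact sober $\aleph_1$-separated MT-algebra.
\end{ACexample}

\begin{example}\label{ex:tree}
Nor can sobriety be dropped. Let $X$ be a nonempty set of finite sequences that is closed under initial segments and has no maximal element. Declare a subset open if it is closed under extensions in $X$. Then $X$ is a locally compact $T_\D$-space. It is $\aleph_0$-meager since the sequences of length at most $n$ form a closed nowhere dense set. If $X$ is the full binary tree, then $\RO(X)$ is atomless, so Lemma~\ref{lem:RO} gives a nonspatial locally compact $\aleph_0$-separated MT-algebra.
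\end{example}

Meager closed subspaces are the only obstruction to spatiality at the level of frames:

\begin{theorem}\label{thm:meager}
For a locally compact sober space $X$, the following are equivalent.
\begin{enumerate}
\item Some locally compact sober MT-algebra $M$ with $\O(M)\cong\Omega(X)$ has a nonzero $\kappa$-element with no atom underneath.
\item $X$ has a nonempty closed $\kappa$-meager subspace.
\end{enumerate}
\end{theorem}

\begin{proof}
(2)$\Rightarrow$(1) This is Lemma~\ref{lem:RO}.

(1)$\Rightarrow$(2) Let $a=c\wedge\bigwedge_{\alpha<\kappa}u_\alpha$ be such an element. Since $a\le\diamond a\le c$, we may assume that $c=\diamond a$. Let $\varphi\colon\O(M)\to\Omega(X)$ be an isomorphism, and put $C=X\setminus\varphi(\neg c)$. For open $v$, the set $\varphi(v)$ intersects $C$ iff $v\nleq\neg c$, that is, iff $v$ meets $a$. Hence, $C\ne\varnothing$. If $v$ meets $a$, then so does $v\wedge u_\alpha$, and so $C\cap\varphi(u_\alpha)$ is dense in $C$. By the sobriety of $M$, the neighborhood filter of a point of $C\cap\bigcap_\alpha\varphi(u_\alpha)$ would be represented by an atom underneath $a$. Thus, the sets $C\setminus\varphi(u_\alpha)$ cover $C$, and $C$ is $\kappa$-meager.
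\end{proof}

A space is \emph{weakly scattered} if each nonempty closed subspace $C$ has a point whose closure has nonempty interior in $C$. For sober spaces, this is the condition of Niefield and Rosenthal \cite{NR87} for all sublocales to be spatial. For $T_1$-spaces, it means that the space is scattered.

\begin{ACcorollary}\label{cor:frames}
A frame is isomorphic to the frame of opens of a nonspatial locally compact sober MT-algebra iff it is isomorphic to $\Omega(X)$ for a locally compact sober space $X$ that is not weakly scattered.
\end{ACcorollary}

\begin{proof}
If $M$ is locally compact, then $\O(M)$ is a continuous frame \cite[Thm.~4.7]{BR25}, and so is isomorphic to the topology of a locally compact sober space \cite{HL78}. A $T_0$-algebra is nonspatial iff, for some $\kappa$, it has a nonzero $\kappa$-element with no atom underneath. A space is $\kappa$-meager for some $\kappa$ iff the closures of all its points are nowhere dense. Now apply Theorem~\ref{thm:meager}.
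\end{proof}

We turn to the corresponding question for the atomless part. A \emph{partition} of an element $a$ of a complete boolean algebra is a set of pairwise disjoint nonzero elements whose join is $a$. For a nontrivial complete boolean algebra $B$, the \emph{forcing axiom} $\FA_\kappa(B)$ states that, given at most $\kappa$ partitions of $1$, some proper filter contains a member of each.

\begin{ACtheorem}\label{thm:FA}
For a complete atomless boolean algebra $B$, the following are equivalent.
\begin{enumerate}
\item $B$ is isomorphic, as a boolean algebra, to the atomless part of a locally compact sober $\kappa$-separated MT-algebra.
\item The nonzero $b\in B$ for which $\FA_\kappa(\down b)$ fails are join-dense in $B$.
\end{enumerate}
\end{ACtheorem}

\begin{proof}
We may assume that $B$ is nontrivial.

(1)$\Rightarrow$(2) Let $M$ be such an MT-algebra. It suffices to show that $\FA_\kappa(\down a)$ fails for each nonzero $\kappa$-element $a=c\wedge\bigwedge_{\alpha<\kappa}u_\alpha$ of $M$ with no atom underneath. For each finite $E\subseteq\kappa$, we construct a partition $D_E$ of $a$ and compact elements $k(E,d)$, for $d\in D_E$, such that:
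\begin{enumerate}[(a)]
\item $d\le\square k(E,d)$, and $k(E,d)\le u_\alpha$ for each $\alpha\in E$;
\item if $E'\subsetneq E$ and $d'\in D_{E'}$ meets $d\in D_E$, then $k(E,d)\le k(E',d')$.
\end{enumerate}
Suppose this has been done for the proper subsets of $E$. The nonzero meets $b=a\wedge\bigwedge_{E'\subsetneq E}d_{E'}$, where $d_{E'}\in D_{E'}$, form a partition of $a$. Each such $b$ is underneath the open element
\[
w_b=\bigwedge_{\alpha\in E}u_\alpha\wedge\bigwedge_{E'\subsetneq E}\square k(E',d_{E'}).
\]
By local compactness, the elements $d\le b$ such that $d\le\square k$ for some compact $k\le w_b$ are join-dense in $\down b$. Choose a partition of $b$ into such elements $d$, and for each of them a witness $k(E,d)$. The union $D_E$ of these partitions satisfies (a) and (b).

There are at most $\kappa$ partitions $D_E$. Suppose a proper filter of $\down a$ contains some $d_E\in D_E$ for each $E$. By (b), the family of all $k(E,d_E)$ is down-directed, and by (a), each of its members meets $c$. Lemma~\ref{lem:atom} then yields an atom underneath $c$ and every $u_\alpha$, a contradiction.

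(2)$\Rightarrow$(1) Choose a partition $\{b_i\}$ of $1$ such that each $\FA_\kappa(\down b_i)$ fails, and let $X_i$ be the Stone space of $\down b_i$. The ultrafilters containing no member of a given partition of $b_i$ form a closed nowhere dense subset of $X_i$, so $X_i$ is $\kappa$-meager. Therefore, the topological sum $X$ of the $X_i$ is a $\kappa$-meager locally compact Hausdorff space. Since $\RO(X)\cong\prod_i\down b_i\cong B$, Lemma~\ref{lem:RO} with $C=X$ gives (1).
\end{proof}

Martin's axiom $\mathrm{MA}(\kappa)$ is equivalent to $\FA_\kappa(B)$ holding for every nontrivial complete $B$ with the countable chain condition \cite[Ch.~II, \S3]{Kun80}. The cardinal $\cov$ is the least $\kappa$ for which the Cantor space is $\kappa$-meager. If $\kappa<\cov$, then $\FA_\kappa(B)$ holds for every nontrivial complete $B$ with a countable join-dense subset (see \cite[Sec.~7]{Bla10}).

\begin{ACcorollary}
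Let $\mathcal C_\kappa$ be the class of locally compact sober $\kappa$-separated MT-algebras.
\begin{enumerate}
\item $\mathrm{MA}(\kappa)$ holds iff each $M\in\mathcal C_\kappa$ whose atomless part has the countable chain condition is spatial.
\item $\kappa<\cov$ iff each $M\in\mathcal C_\kappa$ whose frame of opens has a countable basis is spatial.
\end{enumerate}
In particular, for $\kappa=\aleph_1$ both spatiality statements are independent of \textup{ZFC}.
\end{ACcorollary}

\begin{proof}
(1) If $\FA_\kappa(B)$ fails, then so does $\FA_\kappa(\down b)$ for each nonzero $b\in B$, and hence $B$ is atomless. Since the countable chain condition passes from $B$ to $\down b$, the claim follows from Theorem~\ref{thm:FA}.

(2) If $\kappa\ge\cov$, apply Lemma~\ref{lem:RO} to the Cantor space. Conversely, suppose $M\in\mathcal C_\kappa$ is nonspatial and $\O(M)\cong\Omega(X)$, with $X$ second countable, locally compact, and sober. By Theorem~\ref{thm:meager}, $X$ has a nonempty closed $\kappa$-meager subspace $C$. By Lemma~\ref{lem:RO}, $\RO(C)$ is atomless and is the relativization of a locally compact sober MT-algebra to a $\kappa$-element. These are the only assumptions used to refute $\FA_\kappa(\down a)$ in the proof of Theorem~\ref{thm:FA}, so $\FA_\kappa(\RO(C))$ fails. As $\RO(C)$ has a countable join-dense subset, $\kappa\ge\cov$.
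\end{proof}

\section{The spatiality theorems and AC}

In this final section, we determine the set-theoretic strength of the spatiality theorems. We rely on H.~Rubin's theorem that, in ZF, AC holds as soon as every linearly ordered set can be well-ordered (see \cite[Thm.~9.1]{Jec73}). Our counterexample is a tree whose closed sets are generated by cones. Finite unions of cones in a tree of height $\omega$ were used by Yonezawa \cite{Yon91}, in a permutation model, to show that some choice is needed to find closed points in compact $T_0$-spaces. We use a transfinite tree, which is available whenever AC fails.

Let $A$ be a linearly ordered set that cannot be well-ordered. Let $T$ consist of the one-to-one maps from ordinals into $A$, ordered by extension. By Hartogs' theorem, some ordinal does not inject into $A$, so $T$ is a set. The \emph{length} of $t\in T$ is its domain. Its immediate successors are the sequences $ta$ with $a\in A\setminus\operatorname{ran}t$, and there are infinitely many of them since $A$ cannot be well-ordered.

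We topologize $T$ by taking the \emph{cones} $[t]=\{t'\in T\mid t\subseteq t'\}$ as a subbasis for the closed sets. Closed sets are closed under extension, so $[t]$ is the closure of $t$ and $T$ is a $T_0$-space. Each member of $T$ is the union of its initial segments of successor length. Therefore, the sets
\[
U_E=T\setminus\bigcup_{s\in E}[s],
\]
where $E$ is a finite set of sequences of successor length, form a basis. It contains $T$ and is closed under binary intersections. If $t\in U_E$, then each $s\in E$ either is incomparable with $t$ or properly extends $t$. Hence,
\begin{equation}\label{eq:cones}
t\in U_E\implies[t]\setminus U_E\subseteq\bigcup_{a\in A_0}[ta]\ \text{ for some finite }A_0\subseteq A\setminus\operatorname{ran}t.
\end{equation}

\begin{lemma}\label{lem:compact}
Each $U_E$ is compact.
\end{lemma}

\begin{proof}
Suppose $\mathcal V$ is an open cover of $U_E$ without a finite subcover. Call $t\in T$ \emph{bad} if $[t]\cap U_E$ is not covered by finitely many members of $\mathcal V$. The empty sequence is bad. Each bad sequence has an extension in $U_E$, and so is itself in $U_E$.

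Let $t$ be bad. Take a basic open set $U_F$ and $V\in\mathcal V$ with $t\in U_F\subseteq V$, and let $A_0$ be given by \eqref{eq:cones} for $U_F$. Then $ta$ is bad for some $a\in A_0$, while $[ta]\subseteq V$ for all other immediate successors. Thus, the set of those $a$ for which $ta$ is bad is finite and nonempty. It therefore has a least element $a(t)$ in the linear order of $A$.

Next, let $t\in T$ have limit length and suppose that all its proper initial segments are bad. These belong to $U_E$, and the members of $E$ have successor length, so $t\in U_E$. Again take $t\in U_F\subseteq V\in\mathcal V$. Since $F$ is finite, $t$ has a proper initial segment $t'$ that is incomparable with each $s\in F$ incomparable with $t$. The remaining members of $F$ extend $t$, so $[t']\subseteq U_F\cup[t]$. As $t'$ is bad, so is $t$.

Starting with the empty sequence, appending $a(t)$ to $t$ at successor stages, and taking unions at limit stages, we define by recursion a bad sequence of every ordinal length. This contradicts Hartogs' theorem.
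\end{proof}

A space is \emph{spectral} if it is compact and sober, and its compact open sets form a basis closed under binary intersections.

\begin{lemma}\label{lem:spectral}
The space $T$ is spectral and has no minimal nonempty closed set. Each nonempty locally closed subset of $T$ contains a cone.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:compact}, to see that $T$ is spectral it remains to check sobriety. Let $C$ be an irreducible closed set, and let $t$ be the union of the common initial segments of its members, so that $C\subseteq[t]$. If $t\notin C$, then some basic neighborhood of $t$ misses $C$. By \eqref{eq:cones} and irreducibility, $C\subseteq[ta]$ for some $a$, contradicting the definition of $t$. Thus, $t\in C$ and $C=[t]$.

If $C$ is closed and $t\in U_E\cap C$, then $[ta]\subseteq U_E\cap C$ for all but finitely many immediate successors $ta$, by \eqref{eq:cones}. This proves the last claim. Since each cone properly contains another, no nonempty closed set is minimal.
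\end{proof}

\begin{theorem}\label{thm:AC}
Each of the following is equivalent to \textup{AC}.
\begin{enumerate}
\item Every compact $T_1$-algebra is spatial.
\item Every N-locally compact $T_1$-algebra is spatial.
\item Every locally compact $T_\D$-algebra is spatial.
\item Every nontrivial compact and locally compact $T_1$-algebra with a spatial frame of opens has an atom.
\item Every nontrivial compact spatial frame has a maximal ideal.
\item Every nonempty spectral space has a closed point.
\item Every nonempty compact $T_\D$-space has a closed point.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume AC. Then (1) and (2) are N\"obeling's Spatiality Theorems \cite[12.5, 12.16]{Noe54}, (3) is \cite[Thm.~4.14]{BMRS25}, and (5)--(7) are standard applications of Zorn's Lemma. Each of (1)--(3) implies (4) in ZF. It thus suffices to refute (4)--(7) when AC fails. In that case, Rubin's theorem provides a set $A$, and hence a space $T$, as above.

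(4) Let $M$ be the regular open algebra of the topology on $T$ that has the locally closed sets as a basis. The members of $\Omega(T)$ are clopen in this topology. Therefore, they belong to $M$, their unions and finite intersections are their joins and meets in $M$, and their complements in $M$ are the closed subsets of $T$. Make $M$ an MT-algebra by setting $\O(M)=\Omega(T)$. By Lemma~\ref{lem:compact}, $M$ is compact and locally compact. By Lemma~\ref{lem:spectral}, the cones are join-dense in $M$. They are closed and none of them is minimal, so $M$ is a nontrivial $T_1$-algebra without atoms.

(5) The join of a maximal ideal of a compact frame is a coatom. By Lemma~\ref{lem:spectral}, $\Omega(T)$ has no coatoms.

(6) This fails by Lemma~\ref{lem:spectral}.

(7) Let $T'$ be $T$ with the finer topology obtained by adding the sets $[s]\setminus\{s\}$ to the closed subbasis. Then $T'$ is a $T_\D$-space. Its closed sets are still closed under extension, so it has no closed points. If $ta\notin[s]\setminus\{s\}$, then $t\notin[s]$. Hence, each neighborhood of $ta$ in $T'$ is a neighborhood of $t$ in $T$. Since every $t$ has an immediate successor, the interiors in $T$ of the members of an open cover of $T'$ cover $T$. As $T$ is compact, so is $T'$.
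\end{proof}

Assuming sobriety lowers the amount of choice required.

\begin{theorem}\label{thm:PITDC}
\leavevmode
\begin{enumerate}
\item The spatiality of all locally compact sober $T_\D$-algebras is equivalent to \textup{PIT}.
\item The spatiality of all locally compact sober $\aleph_0$-separated MT-algebras is equivalent to the conjunction of \textup{PIT} and \textup{DC}.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Assume PIT, and let $u\wedge c\ne0$ with $u$ open and $c$ closed in such an algebra. Some compact $k\le u$ meets $c$, so Lemma~\ref{lem:atom} with $\mathcal K=\{k\}$ yields an atom underneath $u\wedge c$. Conversely, if PIT fails, let $L$ be the frame of ideals of a nontrivial boolean algebra without ultrafilters. The principal ideals are compact and join-dense in $L$, so $\F L$ is a nontrivial locally compact $T_\D$-algebra. A completely prime filter of $L$ would restrict to an ultrafilter, so there is none. Thus, $\F L$ is sober and has no atoms.

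(2) One implication is Theorem~\ref{thm:countable}. The spatiality statement implies PIT by (1). If DC fails, then there is a tree $X$ as in Example~\ref{ex:tree} without an infinite branch. An irreducible closed subset of $X$ is a nonempty chain closed under initial segments. It is therefore finite, and is the closure of its longest member. Thus, $X$ is sober, and Lemma~\ref{lem:RO} with $C=X$ gives a nonspatial locally compact sober $\aleph_0$-separated MT-algebra.
\end{proof}

\begin{remark}
The two remaining questions of \cite[Rem.~4.17]{BMRS25} are answered by known results. Banaschewski \cite{Ban85} showed that PIT suffices for every nontrivial compact frame to have a point. Applied to closed quotients, this gives Isbell's Spatiality Theorem: if $a\vee c=1\ne b\vee c$, then a completely prime filter omitting $b\vee c$ contains $a$ but not $b$. Since PIT does not imply AC (see \cite[Ch.~7]{Jec73}), neither statement implies AC. By Theorem~\ref{thm:AC}, N\"obeling's Spatiality Theorem is therefore strictly stronger than Isbell's.
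\end{remark}

We end with a question that the above results leave open. Corollary~\ref{cor:frames} describes the frames over which every locally compact sober MT-algebra is spatial. Over which frames is every locally compact $T_0$-algebra spatial?

\end{document}
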